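\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{ithm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\Lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Jacobi sums and even $K$-groups]{Jacobi sums, Even $K$-groups and
Nagell's theorem: Quadratic fields}
\author{Claude}
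\date{Autonomous unpublished manuscript}

\keywords{Tame kernel, Even $K$-groups, Jacobi sums, $p$-adic $L$-functions}
\subjclass[2020]{Primary 11R70, 11R11, 11R42; Secondary 11G30, 11R23}

\begin{abstract}
We prove that for every integer $n$ there are infinitely many real quadratic
fields $K$ such that $K_2(\oo_K)$ has an element of order $n$, and infinitely
many imaginary quadratic fields such that $K_4(\oo_K)$ has one. The fields are
explicit: when $n$ is prime to $6$, one may take $\QQ(\sqrt{1-4s^n})$ for all
but finitely many $s\in\QQ$. We deduce divisibility theorems for quadratic
Dirichlet $L$-functions at $-1$ and $-2$, and for their $p$-adic counterparts
at $2$ and $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem of Nagell~\cite{nagell} states that any given integer
divides the class numbers of infinitely many imaginary quadratic fields.
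Yamamoto~\cite{yamamoto} and Weinberger~\cite{weinberger} later proved the same
for real quadratic fields. Such families may be produced by specializing
rational torsion points on Jacobians; this point of view has been developed by
Mestre~\cite{mestre}, Gillibert and Levin~\cite{gl}, and Bilu and
Gillibert~\cite{bg}. The example that matters most to us came out of the work of
Gross and Rohrlich~\cite{gr} on Fermat curves (see also~\cite{louboutin}):

\begin{ithm}[Gross--Rohrlich]
If $p\geq5$ is a prime and $s\geq2$ is an integer, then $p$ divides the class
number of $\QQ(\sqrt{1-4s^p})$.
\end{ithm}

The class group of a number field $K$ is the torsion subgroup of $K_0(\oo_K)$,
and its higher analogues are the finite groups $K_{2r-2}(\oo_K)$ for $r\geq2$.
The first of them is the \emph{tame kernel} $K_2(\oo_K)$. Suppose that $K$ is
quadratic, with character $\chi$. If $\chi(-1)=(-1)^r$, the order of
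$K_{2r-2}(\oo_K)$ is governed by the rational number $L(1-r,\chi)$, just as the
class number of an imaginary quadratic field is governed by $L(0,\chi)$.

Jordan, Klagsbrun, Poonen, Skinner and Zaytman~\cite{jkpsz} have conjectured a
distribution for the $p$-torsion of these groups as $K$ varies, and have
confirmed its average for $p=3$. According to their conjecture, every odd prime
$p$ divides $\#K_{2r-2}(\oo_K)$ for a positive proportion of $K$. However, the
much weaker analogue of Nagell's theorem appears to have remained open, even for
the tame kernel. The results we know of compare the $p$-torsion with the class
group of $K(\mu_p)$ and then apply a reflection theorem,
see~\cite{keune,browkin}. This leads back to quadratic fields only when
$(p-1)/2$ divides $r$ or $r-1$, which means $p\leq5$ for $K_2$ and $p\leq7$ for
$K_4$.

In this paper we prove the analogue of Nagell's theorem for $r=2$ and $r=3$. For
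an integer $n\geq2$, let $n^*$ be obtained by multiplying $n$ by $2^{13}$ if
$2\mid n$, and by $3^3$ if $3\mid n$. In particular, $n^*=n$ when $n$ is prime
to $6$.

\begin{thma}[Theorem~\ref{thm:main} below]
Let $n\geq2$. For all but finitely many $s\in\QQ$, the field
$K=\QQ(\sqrt{1-4s^{n^*}})$ is quadratic and satisfies the following.
\begin{itemize}
\item[(i)] If $K$ is real, then $K_2(\oo_K)$ has an element of order $n$.
\item[(ii)] If $K$ is imaginary, then $K_4(\oo_K)$ has an element of order $n$.
\end{itemize}
Infinitely many fields of each signature are obtained in this way.
\end{thma}

Combined with the main conjecture of Iwasawa theory, this gives:

\begin{thmb}[Corollary~\ref{cor:L} below]
Let $n$ be odd and let $r\in\{2,3\}$. There are infinitely many quadratic
characters $\chi$ with $\chi(-1)=(-1)^r$ such that $n$ divides the numerator of
$L(1-r,\chi)$.
\end{thmb}

These $L$-values are the Fourier coefficients, at fundamental discriminants, of
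Cohen's Eisenstein series~\cite{cohen} of weights $5/2$ and $7/2$. A local
condition on $s$ yields three congruences at once. Let $\omega$ be the
Teichm\"uller character and $L_p$ the Kubota--Leopoldt $p$-adic $L$-function.

\begin{thmc}[Theorem~\ref{thm:padic} below]
Let $q$ be a power of a prime $p\geq5$. For all but finitely many $s\in\QQ$ with
$|s|_p$ sufficiently large, the character $\chi$ of $K=\QQ(\sqrt{1-4s^q})$
satisfies
$$L_p(j,\chi\omega^{1-j})\equiv0\pmod q$$
for $j=-2,0,2$ if $K$ is imaginary, and for $j=-1,1,3$ if $K$ is real.
\end{thmc}

Our fields are generated by the quadratic points of the curve $x^q=u(1-u)$ that
have rational $x$-coordinate. Let $J$ be the Jacobian of this curve. The theorem
of Gross and Rohrlich reflects the fact that $J[q]$ has a quotient $\mu_q$. Ours
rests on the fact that it also has quotients $\mu_q^{\otimes2}$ and
$\mu_q^{\otimes3}$, up to a bounded defect when $p=2$ or $3$. For $q=p$, this is
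essentially the following result from~\cite{greenberg}.

\begin{ithm}[Greenberg]
Suppose that $q=p\geq5$, and let $\zeta$ be a primitive $p$th root of unity,
viewed as an endomorphism of $J$. Then every point of $J$ killed by
$(\zeta-1)^3$ is rational over $\QQ(\mu_p)$.
\end{ithm}

Greenberg's theorem comes from Iwasawa's congruence~\cite{iwasawa} for Jacobi
sums, and the version for prime powers belongs to Ihara's theory~\cite{ihara}.
We claim no originality for the congruence, but we give a direct proof of the
form we need. What is new is its application to $K$-groups. A quadratic point
gives a class in $H^1(K,\mu_q^{\otimes r})$, and we show that the Bockstein
homomorphism carries this class to an element of large order in
$K_{2r-2}(\oo_K)$, unless $s$ lifts to a rational point on one of finitely many
curves of genus at least $2$.

The paper is organized as follows. Section~\ref{sec:K} recalls the cohomological
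description of even $K$-groups and studies the Bockstein homomorphism. In
Section~\ref{sec:jacobi} we construct the quotients of $J[q]$. In
Section~\ref{sec:kummer} we define the cohomology classes and prove that they do
not vanish. Theorem~A is proved in Section~\ref{sec:main}, and the applications
to $L$-functions are given in Section~\ref{sec:L}.

We should also say what is not proved here. We obtain no divisibility theorem
for $K_2$ of imaginary quadratic fields or for $K_4$ of real ones. For $r\geq4$
we have only the partial result in Corollary~\ref{cor:higher}. Finally, our
families are far too thin to give a positive proportion.

\subsection{Notation and Hypotheses}
Throughout, $p$ is a prime (possibly $2$) and
$\kappa:G_\QQ\to\ZZ_p^\times$ is the cyclotomic character. As usual, $M(r)$
denotes the twist of $M$ by $\kappa^r$. For a number field $K$, we set
$$H^i_p(K,M)=H^i_{\textup{\'et}}(\oo_K[1/p],M).$$
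This is the continuous cohomology of the Galois group of the maximal extension
of $K$ unramified outside $p$ and $\infty$. In particular, $H^1_p(K,M)$ is a
subgroup of $H^1(K,M)$.

When $K$ is quadratic, $\chi$ is its character and $\tau$ is its non-trivial
automorphism. We call the pair $(K,r)$ \emph{critical} if $\chi(-1)=(-1)^r$. We
will often impose the following hypothesis, which for a given $p$ excludes at
most three quadratic fields:
\begin{itemize}
\item[$\mathbf{(H)}$] $K$ is a quadratic field not contained in
$\QQ(\mu_{p^\infty})$.
\end{itemize}
By \emph{Faltings' theorem} we mean the statement that a curve of genus at least
$2$ has only finitely many points over any given number field~\cite{faltings}.

\section{Even $K$-groups and Galois cohomology}
\label{sec:K}

\subsection{Generalities}
We will use the following known results.

\begin{thm}
\label{thm:known}
Let $K$ be a number field with signature $(r_1,r_2)$ and let $r\geq2$.
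\begin{itemize}
\item[(i)] Suppose that $r=2$, or that $p$ is odd, or that $K$ is totally
imaginary. Then $K_{2r-2}(\oo_K)\otimes\ZZ_p\cong H^2_p(K,\ZZ_p(r))$.
\item[(ii)] The $\ZZ_p$-module $H^1_p(K,\ZZ_p(r))$ has rank $r_2$ if $r$ is
even, and $r_1+r_2$ if $r$ is odd. Its torsion subgroup is isomorphic to
$H^0(K,\QQ_p/\ZZ_p(r))$.
\end{itemize}
\end{thm}

Part (i) is due to Tate~\cite{tate} for $r=2$. In general it follows from the
norm residue theorem of Voevodsky and Rost, see~\cite[Theorem VI.8.2]{weibel}.
Part (ii) goes back to Soul\'e~\cite{soule}; see~\cite{kolster} for an account.

\subsection{The quadratic case}
For a power $m$ of $p$, let
$$\beta_m:H^1_p(K,\ZZ/m(r))\lra H^2_p(K,\ZZ_p(r))[m]$$
be the Bockstein homomorphism of the sequence
$0\to\ZZ_p(r)\stackrel{m}{\to}\ZZ_p(r)\to\ZZ/m(r)\to0$. If
$c\in H^1_p(K,\ZZ/m(r))$ and $m'\mid m$, we write $c_{m'}$ for the image of $c$
in $H^1_p(K,\ZZ/m'(r))$. A comparison of the two exact sequences gives
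\begin{equation}
\label{eq:bock}
\beta_{m'}(c_{m'})=\frac{m}{m'}\,\beta_m(c).
\end{equation}

\begin{prop}
\label{prop:bock}
Let $r\in\{2,3\}$. Suppose that $K$ satisfies $\mathbf{(H)}$ and that $(K,r)$ is
critical. Let $c\in H^1_p(K,\ZZ/m(r))$ satisfy $\tau c=-c$, and write the order
of $\beta_m(c)$ as $m/m'$. Then $48\,c_{m'}=0$.
\end{prop}

\begin{proof}
By \eqref{eq:bock} we have $\beta_{m'}(c_{m'})=0$. Hence $c_{m'}$ is the
reduction of some $z\in H^1_p(K,\ZZ_p(r))$, and $2c_{m'}$ is the reduction of
$z-\tau z$.

We check that $z-\tau z$ is torsion. If $r=2$, then $K$ is real and
$H^1_p(K,\ZZ_p(2))$ has rank zero. If $r=3$, then $K$ is imaginary, and
$H^1_p(\QQ,\ZZ_p(3))$ and $H^1_p(K,\ZZ_p(3))$ both have rank one. The kernel of
restriction is killed by $2$, so $\tau$ acts trivially on
$H^1_p(K,\ZZ_p(3))\otimes\QQ_p$.

By $\mathbf{(H)}$ we have $\kappa(G_K)=\ZZ_p^\times$. Thus
$H^0(K,\QQ_p/\ZZ_p(r))$ is killed by $a^r-1$ for every $a\in\ZZ_p^\times$. Take
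$a=-1$ if $r=3$, and $a=2$ or $3$ if $r=2$. We find that this group is killed by
$24$, and so is $z-\tau z$.
\end{proof}

\section{Jacobi sums and quotients of Fermat Jacobians}
\label{sec:jacobi}

In \S\ref{sec:jacobi} and \S\ref{sec:kummer}, we fix a power $q\geq5$ of $p$.

\subsection{The curve}
Let $C$ be the smooth projective curve over $\QQ$ with affine equation
$$x^q=u(1-u).$$
Setting $y=1-2u$ gives $y^2=1-4x^q$. Thus $C$ is hyperelliptic of genus
$g=\lfloor(q-1)/2\rfloor\geq2$, with involution $\iota(u,x)=(1-u,x)$. The
equation above is smooth over $\ZZ[1/p]$. The same holds for the chart at
infinity
$$v^2-z^ev+z^{2e-q}=0,\qquad e=\lceil q/2\rceil,\quad z=1/x,\quad v=u/x^e.$$
Hence $C$ and its Jacobian $J$ have good reduction away from $p$.

The group $\Delta=\mu_q(\overline{\QQ})$ acts on $C_{\overline{\QQ}}$ by
$[\zeta](u,x)=(u,\zeta x)$. Let $\LL=\ZZ_p[\Delta]$ and let $I$ be its
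augmentation ideal. The Tate module $T=T_p(J)$ is a $\LL$-module, and
\begin{equation}
\label{eq:semi}
\sigma\circ[\zeta]=[\sigma\zeta]\circ\sigma\qquad(\sigma\in G_\QQ).
\end{equation}
Let $\Delta^2$ be the subgroup of squares in $\Delta$. Its order is $h=q$ if $p$
is odd, and $h=q/2$ if $p=2$. Put $\nu=\sum_{\zeta\in\Delta^2}[\zeta]\in\LL$.

There is a single point $P_0$ above $u=0$ and a single point $P_1$ above $u=1$,
and there are at most two points above $u=\infty$. All of them are fixed by
$\Delta^2$.

\begin{lemma}
\label{lem:cyclic}
The $\LL$-module $T$ is isomorphic to $\LL/\nu\LL$.
\end{lemma}

\begin{proof}
Let $U\subset C(\CC)$ be the inverse image of $\PP^1(\CC)-\{0,1,\infty\}$ under
$u$. The base of this covering retracts onto a wedge of two loops, around $0$
and $1$, and both loops have as monodromy the same generator $\delta$ of
$\Delta$. Therefore
$$H_1(U,\ZZ)=\{(a,b)\in\ZZ[\Delta]^2:(\delta-1)(a+b)=0\}.$$
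This module is generated by $(1,-1)$ and $(N,0)$, where
$N=\sum_{\zeta\in\Delta}[\zeta]$. The second element is the class of a loop
around $P_0$, so it is killed by the surjection
$H_1(U,\ZZ)\to H_1(C(\CC),\ZZ)$. It follows that $T$ is cyclic.

The quotient $C/\Delta^2$ is the $u$-line if $p$ is odd, and the conic
$w^2=u(1-u)$ if $p=2$. It has genus zero, so $\nu T=0$. The resulting surjection
$\LL/\nu\LL\to T$ is an isomorphism, as both sides are free of rank $2g$ over
$\ZZ_p$.
\end{proof}

In particular, the characters of $\Delta$ that occur in
$T\otimes\overline{\QQ}_p$ are those which are non-trivial on $\Delta^2$, and
each of them occurs once.

\subsection{Iwasawa's congruence}

\begin{prop}
\label{prop:iwasawa}
The group $G_{\QQ(\mu_{12q})}$ acts trivially on $T/(q,I^3)T$.
\end{prop}

\begin{proof}
By the Chebotarev density theorem, it suffices to treat the Frobenius element at
a place of $\overline{\QQ}$ above a prime $\ell\equiv1\pmod{12q}$. Using this
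place, we identify $\Delta$ with $\mu_q(\FF_\ell)$ and $T$ with the Tate module
of the reduction of $J$. Our element then acts as the Frobenius endomorphism
$F$. It commutes with $\Delta$, so by Lemma~\ref{lem:cyclic} it is
multiplication by some $\theta\in\LL/\nu\LL$. All sums over $u$ below run over
$\FF_\ell-\{0,1\}$.

We first compute $\theta$. Put $\lambda(u)=(u(1-u))^{(\ell-1)/q}\in\Delta$. On
the $q$ points above $u$, the map $F$ acts as $[\lambda(u)]$. The Lefschetz
formula for $[\zeta]^{-1}F$ therefore reads
$$1+\ell-\operatorname{tr}([\zeta]^{-1}F\mid T)
=q\cdot\#\{u:\lambda(u)=\zeta\}+e(\zeta).$$
Here $e(\zeta)$ counts the fixed points above $0,1,\infty$, and it depends only
on $\zeta$ modulo $\Delta^2$. Let $\psi$ be a character of $\Delta$ which is
non-trivial on $\Delta^2$. Multiplying by $\psi(\zeta)/q$ and summing over
$\zeta$, we get $\psi(\theta)=-\sum_u\psi(\lambda(u))$. As this holds for every
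such $\psi$,
\begin{equation}
\label{eq:theta}
\theta=-\sum_u[\lambda(u)]\qquad\text{in }\LL/\nu\LL.
\end{equation}

Choose a primitive root $\rho$ modulo $\ell$. Let $a:\FF_\ell^\times\to\ZZ/2q$
be the homomorphism with $a(\rho)=1$, and put $\pi=[\rho^{(\ell-1)/q}]-1\in I$.
Since $4q\mid\ell-1$, we have $a(-1)=0$. Each value of $a$ is taken
$(\ell-1)/2q$ times on $\FF_\ell^\times$, and this number is divisible by $6$.
As $a(1)=0$, it follows that
$$\sum_ua(u)=\sum_ua(u)^2=0\qquad\text{in }\ZZ/2q.$$
Let $S=\sum_ua(u)a(1-u)$. The substitution $u\mapsto1/u$ gives
$$S=-\sum_ua(u)\bigl(a(1-u)-a(u)\bigr)=-S.$$
Let $b(u)$ be a non-negative integer lifting $a(u)+a(1-u)$. We conclude that
$\sum_ub(u)\equiv0$ and $\sum_ub(u)^2\equiv2S\equiv0$ modulo $2q$. Hence
$\sum_u\binom{b(u)}{2}\equiv0\pmod q$. Since $[\lambda(u)]=(1+\pi)^{b(u)}$,
formula \eqref{eq:theta} gives
$$\theta\equiv-(\ell-2)-\pi\sum_ub(u)-\pi^2\sum_u\binom{b(u)}{2}\equiv1
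\pmod{(q,I^3)}.\qedhere$$
\end{proof}

\subsection{Three Tate twists}
Put
$$m_0=\frac{q}{\gcd(q,12)},\qquad m=\frac{q}{\gcd(q,576)},\qquad
M=T/(m_0,I^3)T.$$
Note that $m=m_0=q$ when $p\geq5$. By \eqref{eq:semi}, the submodules $I^jM$ are
stable under $G_\QQ$.

\begin{lemma}
\label{lem:graded}
For $r=1,2,3$, the $G_\QQ$-module $I^{r-1}M/I^rM$ is isomorphic to
$\ZZ/m_0(r)$.
\end{lemma}

\begin{proof}
Let $\delta$ generate $\Delta$, and put $\pi=\delta-1$ and $\varpi=\delta^2-1$.
As $m_0$ divides $q$ and $\binom q2$, we have
$\LL/(m_0,I^3)=(\ZZ/m_0)[\pi]/(\pi^3)$. In this ring,
$$\nu=\sum_{i=0}^{h-1}(1+\varpi)^i=h+\binom h2\varpi+\binom h3\varpi^2=0.$$
By Lemma~\ref{lem:cyclic}, $M$ is free of rank one over this ring. Each of the
three graded pieces is therefore cyclic of order $m_0$.

The function $f=u/(1-u)$ has divisor $q(P_0-P_1)$. Thus $t=[P_0-P_1]$ is a point
of $J(\QQ)[q]$, and it is fixed by $\Delta$. We have $dt=0$ if and only if $f^d$
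is a $q$th power in $\overline{\QQ}(C)$. By Kummer theory, this means that $f^d$
is a power of $u(1-u)$ times a $q$th power in $\overline{\QQ}(u)$, which happens
exactly when $q\mid2d$. So $t$ has order $h$.

The Weil pairing with $t$ now gives a $G_\QQ$-equivariant surjection
$T/IT\to\mu_h$. Since $m_0\mid h$, we obtain $M/IM\cong\ZZ/m_0(1)$. Finally, the
maps
$$\Delta\otimes(I^{j-1}M/I^jM)\lra I^jM/I^{j+1}M,\qquad
\zeta\otimes v\mapsto([\zeta]-1)v$$
are surjective, and they are $G_\QQ$-equivariant by \eqref{eq:semi}. This
settles the cases $r=2,3$.
\end{proof}

The next Proposition is the geometric input to all our results.

\begin{prop}
\label{prop:quot}
For $r=1,2,3$, there is a surjective homomorphism of $G_\QQ$-modules
$$\varphi_r:J[q]\lra\ZZ/m(r).$$
\end{prop}

\begin{proof}
Let $a=2$ if $p$ is odd and $a=3$ if $p=2$. Choose $\gamma\in G_\QQ$ with
$\kappa(\gamma)=a$. By Lemma~\ref{lem:graded}, the operator
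$\Phi=\prod_{j=1}^{r-1}(\gamma-a^j)$ defines a map
$$\Phi:M/I^rM\lra I^{r-1}M/I^rM\cong\ZZ/m_0(r).$$
It is $G_\QQ$-equivariant, because $G_\QQ$ acts on $M$ through an abelian group
by Proposition~\ref{prop:iwasawa}.

On the submodule $I^{r-1}M/I^rM$, the operator $\Phi$ is multiplication by
$\prod_{j<r}(a^r-a^j)$. For $r=1,2,3$ this number is $1,2,24$ if $p$ is odd, and
$1,6,432$ if $p=2$. In every case its $p$-part divides $48$. So the image of
$\Phi$ is a subgroup of $\ZZ/m_0(r)$ whose order is divisible by
$m_0/\gcd(m_0,48)=m$, and it maps onto $\ZZ/m(r)$. To conclude, note that
$M/I^rM$ is a quotient of $T/qT=J[q]$.
\end{proof}

\section{Kummer classes of quadratic points}
\label{sec:kummer}

For $s\in\QQ$, let $K_s=\QQ(\sqrt{1-4s^q})$ and choose a point $P(s)\in C(K_s)$
with $x$-coordinate $s$. By Faltings' theorem applied to $C$, any given field
equals $K_s$ for only finitely many $s$. In particular, $K_s$ satisfies
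$\mathbf{(H)}$ for all but finitely many $s$. From now on we consider only such
$s$.

Let $\eta:C\to J$ be the morphism $P\mapsto[P-\iota P]$. Since
$\tau P(s)=\iota P(s)$, we have
\begin{equation}
\label{eq:anti}
\tau\,\eta(P(s))=-\eta(P(s)).
\end{equation}

\begin{define}
For $r=1,2,3$, let $c^r(s)$ be the image of $\eta(P(s))$ under the compositum
$$J(K_s)\lra H^1(K_s,J[q])\stackrel{\varphi_r}{\lra}H^1(K_s,\ZZ/m(r)),$$
where the first arrow is the Kummer map.
\end{define}

\begin{lemma}
\label{lem:unram}
The class $c^r(s)$ lies in $H^1_p(K_s,\ZZ/m(r))$, and $\tau c^r(s)=-c^r(s)$.
\end{lemma}

\begin{proof}
The Jacobian extends to an abelian scheme over $\ZZ[1/p]$, on which
multiplication by $q$ is finite \'etale. By properness, $\eta(P(s))$ extends to a
section over $\oo_{K_s}[1/p]$. This proves the first assertion. The second
follows from \eqref{eq:anti}.
\end{proof}

\begin{prop}
\label{prop:nonzero}
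Let $r\in\{1,2,3\}$, and let $m'$ be a divisor of $m$ which does not divide
$384$. Then $48\,c^r(s)_{m'}\neq0$ for all but finitely many $s\in\QQ$.
\end{prop}

\begin{proof}
Put $V=\ZZ/m'(r)$, and let $\varphi':J[q]\to V$ be the reduction of $\varphi_r$.
Let $A=J/\ker\varphi'$. Multiplication by $q$ factors through an isogeny
$\alpha:A\to J$, which is defined over $\QQ$ and has kernel $V$. For any number
field $K$, the connecting map $J(K)\to H^1(K,V)$ of $\alpha$ is the Kummer map
followed by $\varphi'$. Its kernel is $\alpha(A(K))$.

Consider the curve
$$C'=\{(P,z)\in C\times A:\alpha(z)=96\,\eta(P)\}.$$
It is an \'etale $V$-torsor over $C$, and it carries the involution
$\iota'(P,z)=(\iota P,-z)$. The quotient $Y=C'/\iota'$ is a curve over $\QQ$,
possibly disconnected, with a finite map to the $x$-line $C/\iota$.

Suppose that $48\,c^r(s)_{m'}=0$. Then $48\,\eta(P(s))=\alpha(z_0)$ for some
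$z_0\in A(K_s)$. Put $z=z_0-\tau z_0$. By \eqref{eq:anti}, the pair $(P(s),z)$
is a point of $C'(K_s)$, and $\tau$ acts on it as $\iota'$ does. Its image in
$Y$ is therefore a rational point lying above $s$. By Faltings' theorem, it
remains only to prove that every geometric component of $Y$ has genus at least
$2$.

If $W\in C(\overline{\QQ})$ is a Weierstrass point, then $\eta(P)=2[P-W]$. So
$96\,\eta$ induces $192$ times an isomorphism on first homology. The geometric
monodromy group of $C'\to C$ is thus $192V$, and each geometric component $Z$ of
$C'$ is an \'etale cover of $C$ of degree
$$d=m'/\gcd(m',192).$$
If $\iota'$ does not preserve $Z$, then the image of $Z$ in $Y$ is isomorphic to
$Z$ and has genus at least $g\geq2$.

Suppose that $\iota'$ preserves $Z$. At a fixed point $(P,z)$ of $\iota'$, the
point $P$ is a Weierstrass point, so that $\eta(P)=0$ and $z\in V[2]$. There are
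consequently at most $\epsilon(2g+2)$ fixed points, where $\epsilon=1$ if $p$ is
odd and $\epsilon=2$ if $p=2$. By the Riemann--Hurwitz formula, the genus $g'$ of
$Z/\iota'$ satisfies
$$2g'-2\geq d(g-1)-\epsilon(g+1).$$
We now use the assumption that $m'\nmid384$.
\begin{itemize}
\item If $p\geq5$, then $d\geq5$ and $g\geq2$.
\item If $p=3$, then $m'\geq9$, so that $d\geq3$ and $g\geq4$.
\item If $p=2$, then $m'\geq256$, so that $d\geq4$ and $g\geq4$.
\end{itemize}
In each case the right hand side is positive, and $g'\geq2$.
\end{proof}

\section{Nagell's theorem for $K_2$ and $K_4$}
\label{sec:main}

We first treat one prime at a time, with the notation of \S\ref{sec:kummer}.

\begin{prop}
\label{prop:main}
Let $q\geq5$ be a power of $p$ and let $r\in\{2,3\}$. For all but finitely many
$s\in\QQ$ such that $(K_s,r)$ is critical, the group $H^2_p(K_s,\ZZ_p(r))$
contains an element $\xi$ with $\tau\xi=-\xi$ whose order is divisible by
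$q/\gcd(q,2^{13}3^3)$.
\end{prop}

\begin{proof}
Take $\xi=\beta_m(c^r(s))$, and write its order as $m/m'$. By
Lemma~\ref{lem:unram} and Proposition~\ref{prop:bock}, we have
$48\,c^r(s)_{m'}=0$. Apply Proposition~\ref{prop:nonzero} to each of the
finitely many divisors of $m$ that do not divide $384$. We find that
$m'\mid384$ for all but finitely many $s$. The order of $\xi$ is then divisible
by
$$m/\gcd(m,384)=q/\gcd(q,576\cdot384),$$
and $576\cdot384=2^{13}3^3$.
\end{proof}

Recall the integer $n^*$ defined in the Introduction.

\begin{thm}
\label{thm:main}
Let $n\geq2$. For all but finitely many $s\in\QQ$, the field
$K=\QQ(\sqrt{1-4s^{n^*}})$ is quadratic, and there is an element of order $n$ in
$K_2(\oo_K)$ if $K$ is real, and in $K_4(\oo_K)$ if $K$ is imaginary. Infinitely
many fields of each signature occur.
\end{thm}

\begin{proof}
Let $p$ be a prime dividing $n$, and let $q$ be the $p$-part of $n^*$. Then
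$q\geq5$, and $q/\gcd(q,2^{13}3^3)$ is the $p$-part of $n$. In the notation of
\S\ref{sec:kummer} we have $K=K_{s'}$, where $s'=s^{n^*/q}$, and the map
$s\mapsto s'$ has finite fibres. So $K$ is quadratic for all but finitely many
$s$.

Let $r=2$ if $K$ is real and $r=3$ if $K$ is imaginary. Then $(K,r)$ is critical
and Theorem~\ref{thm:known}(i) applies. By Proposition~\ref{prop:main}, for all
but finitely many $s$, the exponent of $K_{2r-2}(\oo_K)$ is divisible by the
$p$-part of $n$. Letting $p$ run over the prime divisors of $n$ proves the first
assertion.

The number $1-4s^{n^*}$ is positive for $0<s<1/2$ and negative for $s\geq1$. We
have seen that each field arises from only finitely many $s$, and the second
assertion follows.
\end{proof}

\begin{rem}
For $s=-2$, the exponents $n=5$ and $n=7$ give the fields $\QQ(\sqrt{129})$ and
$\QQ(\sqrt{513})=\QQ(\sqrt{57})$. Their Dedekind zeta functions take the values
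$25/3$ and $7/3$ at $-1$. By the Birch--Tate formula, the tame kernels have
orders $200$ and $56$.
\end{rem}

\begin{rem}
\label{rem:limits}
Let us indicate where the argument stops. When $(K,r)$ is not critical, the
$(-1)$-eigenspace of $\tau$ on $H^1_p(K,\ZZ_p(r))$ has rank one, and we cannot
rule out that $c^r(s)$ is the reduction of a class in it. As for larger $r$, the
ideal $I^3$ in Proposition~\ref{prop:iwasawa} cannot in general be replaced by
$I^4$; see \cite{greenberg} and \cite{kurihara}.
\end{rem}

\section{$L$-functions of quadratic characters}
\label{sec:L}

In this section $p$ is odd.

\subsection{The main conjecture}
\label{subsec:MC}
Let $K$ satisfy $\mathbf{(H)}$ and put $K_\infty=K(\mu_{p^\infty})$. Fix a
topological generator $\gamma$ of $\Gamma=\Gal(K_\infty/K(\mu_p))$. Let $X$
(resp., $\mathfrak{X}$) be the Galois group of the maximal abelian pro-$p$
extension of $K_\infty$ which is unramified everywhere (resp., outside $p$). For
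a non-trivial even character $\psi$ of $\Gal(K(\mu_p)/\QQ)$ and any integer $r$,
we have
\begin{equation}
\label{eq:MC}
\#\frac{\mathfrak{X}^{\psi}}{(\gamma-\kappa(\gamma)^r)}
=|L_p(1-r,\psi)|_p^{-1},\qquad
\#\frac{X^{\omega\psi^{-1}}}{(\gamma-\kappa(\gamma)^r)}
=|L_p(r,\psi)|_p^{-1},
\end{equation}
where both sides of an equality may be infinite. This is the theorem of Mazur
and Wiles~\cite{mw}, combined with the fact that the two Iwasawa modules have no
non-zero finite submodule; see \cite[Chapters 13 and 15]{washington}. A standard
consequence (see~\cite{kolster}) is that for a critical pair $(K,r)$ with
$r\geq2$,
\begin{equation}
\label{eq:licht}
\#H^2_p(K,\ZZ_p(r))^{\tau=-1}=|L(1-r,\chi)|_p^{-1}.
\end{equation}

\subsection{Critical values}

\begin{cor}
\label{cor:L}
Let $n$ be odd and let $r\in\{2,3\}$. There are infinitely many quadratic
characters $\chi$ with $\chi(-1)=(-1)^r$ such that $n$ divides the numerator of
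$L(1-r,\chi)$.
\end{cor}

\begin{proof}
We may assume that $n\geq3$. Take the fields of Theorem~\ref{thm:main} with the
appropriate signature. For each $p\mid n$, apply Proposition~\ref{prop:main} as
in the proof of that theorem, and then use \eqref{eq:licht}.
\end{proof}

\begin{cor}
\label{cor:higher}
Suppose that $r\geq2$ is congruent to $1$, $2$ or $3$ modulo $(p-1)/2$. Then
there are infinitely many quadratic fields $K$ such that $(K,r)$ is critical and
$p$ divides both $L(1-r,\chi)$ and $\#K_{2r-2}(\oo_K)$. For $p\leq7$, this
applies to every $r\geq2$.
\end{cor}

\begin{proof}
Recall the interpolation formula
$$L_p(1-j,\chi\omega^j)=(1-\chi(p)p^{j-1})L(1-j,\chi)\qquad(j\geq1).$$
Let $r\equiv r_0\pmod{(p-1)/2}$ with $r_0\in\{1,2,3\}$. There are infinitely
many quadratic characters $\chi_0$ such that $\psi=\chi_0\omega^{r_0}$ is even
and $p\mid L_p(1-r_0,\psi)$. For $r_0=2,3$ this is Corollary~\ref{cor:L}. For
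$r_0=1$, any odd $\chi_0$ with $\chi_0(p)=1$ will do, because of the exceptional
zero.

Since $\omega^{r_0-r}$ has order at most $2$, the character
$\chi=\chi_0\omega^{r_0-r}$ cuts out a field satisfying $\mathbf{(H)}$, with
finitely many exceptions. We have $\psi=\chi\omega^r$. The value $L_p(j,\psi)$
is $p$-integral, and modulo $p$ it does not depend on $j$
\cite[Corollary 5.13]{washington}. Hence $p\mid L_p(1-r,\psi)$. As $r\geq2$, the
Euler factor is a unit and $p\mid L(1-r,\chi)$. The assertion on $K$-groups
follows from \eqref{eq:licht} and Theorem~\ref{thm:known}(i).
\end{proof}

\subsection{Simultaneous congruences}
We finally make use of the classes $c^r(s)$ for which $(K_s,r)$ is not critical.

\begin{thm}
\label{thm:padic}
Let $q$ be a power of a prime $p\geq5$. There is a constant $B$ such that, for
all but finitely many $s\in\QQ$ with $|s|_p\geq B$, the character $\chi$ of
$K_s$ satisfies
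$$L_p(j,\chi\omega^{1-j})\equiv0\pmod q$$
for $j=-2,0,2$ if $K_s$ is imaginary, and for $j=-1,1,3$ if $K_s$ is real.
\end{thm}

\begin{proof}
Here $m=q$. As $q$ is odd, $C$ has a single point $\infty$ above $x=\infty$, and
$\eta(\infty)=0$. For each of the finitely many extensions $E/\QQ_p$ of degree
at most $2$, the subgroup $qJ(E)$ is open in $J(E)$. We may therefore choose $B$
so that $\eta(P)\in qJ(E)$ whenever $P\in C(E)$ and $|x(P)|_p\geq B$. For
$|s|_p\geq B$, the classes $c^r(s)$ are then trivial at all places above $p$.

Write $K=K_s$ and let $r\in\{1,2,3\}$. After discarding finitely many $s$, we
have $c^r(s)_p\neq0$ by Proposition~\ref{prop:nonzero}. Since $r<p-1$ and $K$
satisfies $\mathbf{(H)}$, the torsion subgroup of $\Gal(K_\infty/K)$ acts
non-trivially on $\ZZ/p(r)$. Hence $H^1(\Gal(K_\infty/K),\ZZ/p(r))=0$, and
$c^r(s)_p$ remains non-zero over $K_\infty$.

It follows that the restriction of $c^r(s)$ to $K_\infty$ is a surjective
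homomorphism $G_{K_\infty}\to\ZZ/q(r)$. It is unramified everywhere, by
Lemma~\ref{lem:unram} and our choice of $B$. Since $\tau c^r(s)=-c^r(s)$, we
obtain $\Gal(K_\infty/\QQ)$-equivariant surjections
$$\mathfrak{X}\lra X\lra\ZZ/q(r)\otimes\chi.$$

If $(K,r)$ is critical, then $\psi=\chi\omega^r$ is even, and the first formula
in \eqref{eq:MC} gives $q\mid L_p(1-r,\chi\omega^r)$. This is the asserted
congruence for $j=1-r$. If $(K,r)$ is not critical, then
$\psi=\chi\omega^{1-r}$ is even and $\omega\psi^{-1}=\chi\omega^r$. The second
formula gives $q\mid L_p(r,\chi\omega^{1-r})$, which is the congruence for
$j=r$. In both cases $\psi$ is non-trivial by $\mathbf{(H)}$.

As $r$ takes the values $1,2,3$, we obtain $j=0,2,-2$ when $K$ is imaginary, and
$j=1,-1,3$ when $K$ is real.
\end{proof}

\end{document}
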